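# Deterministic ternary group testing with o(d log n) tests

Claude

*Autonomous unpublished manuscript*

## Abstract

A hidden set of at most $d$ out of $n$ items must be found by adaptive tests. A test reports whether a chosen set contains zero, one, or at least two hidden items, and it names the item if there is exactly one. The best known deterministic algorithms use $O(d\log(n/d))$ tests, and the classical lower bound is $\Omega(d\log n/\log d)$. We show that neither bound is tight. For $n\ge d^2$ and large $d$, the optimal worst-case number of tests lies between

$$\Omega\!\left(\frac{d\log n}{(\log d)^{1/2}}\right)\qquad\text{and}\qquad O\!\left(\frac{d\log n\,\log\log d}{(\log d)^{1/3}}\right).$$

Both improvements extend to the whole range in which $d$ and $n/d$ are large.

## 1. Introduction

Logarithms are to base 2. Let $D\subseteq[n]$ be an unknown set of *defective* items. A test on $Q\subseteq[n]$ returns

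- $0$, if $Q\cap D=\varnothing$;
- $1$ together with $x$, if $Q\cap D=\{x\}$;
- $2^+$, otherwise.

This is the *identifying ternary model* of Goodrich and Hirschberg [5]. It also describes a multiple access channel with collision detection in which a successful packet names its sender. Let $C(n,d)$ be the least worst-case number of tests used by a deterministic adaptive algorithm that determines $D$, given that $|D|\le d$.

### Previous results

Theorem 1 of Goodrich and Hirschberg [5] states that about $0.7202\,d\log n$ tests suffice in the worst case. They ask whether $O(d)$ tests suffice.

The best known order of growth is $O(d+d\log(n/d))$. It is achieved by the tree algorithm of Capetanakis [3], Hayes [8], and Tsybakov and Mikhailov [11]. Komlós and Greenberg [9] obtained the same bound without collision detection. In that weaker model it is optimal, by Clementi, Monti and Silvestri [4].

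With collision detection, Greenberg and Winograd [7] proved the lower bound $\Omega(d\log n/\log d)$; see the survey [2]. This is only $\Omega(d)$ when $n$ is polynomial in $d$. A preprint of Vaya [12] announces a lower bound of $\Omega(d\log n)$ for deterministic adaptive conflict resolution. Theorem 1 below shows that no such bound holds in the identifying model.

### New results

**Theorem 1.** For all sufficiently large $d$ and all $n\ge d$,

$$C(n,d)=O\!\left(\frac{d\log n\,\log\log d}{(\log d)^{1/3}}\right).$$

The algorithm isolates every defective in some test, so it also solves conflict resolution.

Thus the coefficient $0.7202\,d$ in [5] can be replaced by $o(d)$.

**Theorem 2.** Let $m=\min\{d,n/d\}$ be sufficiently large. Even under the promise $|D|=d$, every deterministic algorithm needs

$$\Omega\!\left(\frac{d\log(n/d)}{(\log m)^{1/2}}\right)$$

tests in the worst case.

This improves the Greenberg–Winograd bound by a factor $\Theta(\sqrt{\log m})$. It rules out $O(d)$ tests whenever $m\to\infty$, so the question in [5] has a negative answer even for polynomial $n$.

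**Corollary 3.** If $m=\min\{d,n/d\}$ is sufficiently large, then

$$\Omega\!\left(\frac{d\log(n/d)}{(\log m)^{1/2}}\right)\le C(n,d)\le O\!\left(\frac{d\log(n/d)\,\log\log m}{(\log m)^{1/3}}\right).$$

All constants and thresholds are absolute. For example, at $n=d^2$:

| | Lower bound | Upper bound |
|---|---|---|
| Previous | $\Omega(d)$ | $O(d\log d)$ |
| This paper | $\Omega(d\log^{1/2}d)$ | $O(d\log^{2/3}d\,\log\log d)$ |

The results concern worst-case deterministic complexity, and the constants are large. As in [9], the algorithm uses fixed tables whose existence is proved by the probabilistic method. We do not claim that it is concise in the sense of [5]. The algorithm uses the identities that the tests reveal. The lower bound applies to conflict resolution whether or not identities are revealed.

## 2. The algorithm

An item is *discovered* when a test names it, and *live* if it is defective and not yet discovered. In this section discovered items are omitted from every test, so answers count live items.

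The algorithm runs a tree search and also maintains hash partitions of the regions being searched. Whenever an item is discovered, the buckets containing it are retested. If one live item remains in such a bucket, it is discovered too, which may cause further discoveries. This resembles the peeling decoder for erasure codes [10]. We call the resulting set of discoveries an *avalanche*.

The last two live items of a bucket must belong to the same avalanche. We use partitions at $J\approx(\log d)^{1/3}$ widely separated scales. If the tree search spends about $T\log n$ tests, then on average each scale empties $\Omega(T)$ buckets per hash function. However, an avalanche can empty many buckets only at scales near its own size. This will force $T=O(d/J)$.

### 2.1 Parameters and hash functions

Set

$$g=\lceil\log d\rceil,\qquad \ell=\left\lceil\frac{\log n}{g}\right\rceil,\qquad J=\left\lfloor\tfrac12(\log d)^{1/3}\right\rfloor,$$

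$$\Delta=2^{J^2},\qquad w=\left\lceil\frac{6\log n}{J^2}\right\rceil,\qquad r=768J.$$

Let $H$ be the least power of two with $H\ge(g+1)^2$. For large $d$,

$$J\ge2,\qquad \Delta\ge512H^2,\qquad \Delta^{J+1}\le\sqrt d. \tag{1}$$

We use functions $h_{j,i}:[n]\to\{0,1\}^{g+r}$ for $j\in[J]$ and $i\in[w]$. Let $\operatorname{rep}_{j,i}(A,q)$ be $|A|$ minus the number of distinct length-$q$ prefixes among the words $h_{j,i}(x)$, $x\in A$. For $1\le|Y|\le d$, call the triple $(j,i,Y)$ *compressed* if

$$\operatorname{rep}_{j,i}\bigl(Y,\lceil\log|Y|\rceil+r\bigr)\ge |Y|/2.$$

**Lemma 4.** The functions can be chosen to satisfy both of the following.

**(P1)** For every nonempty $A\subseteq[n]$,

$$\sum_{j:\ \Delta^{j-1}\ge|A|}\ \sum_{i=1}^w\operatorname{rep}_{j,i}(A,jJ^2)<w|A|.$$

**(P2)** Let $Z\subseteq[n]$ with $1\le|Z|\le d$. For each $j$, let $\mathcal Y_j$ be a family of disjoint nonempty blocks of consecutive elements of $Z$. Then the sum of $|Y|$ over all compressed triples $(j,i,Y)$ with $Y\in\mathcal Y_j$ is less than $Jw|Z|/48$.

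*Proof.* Choose all values independently and uniformly.

For (P1), fix $A$ and expose the relevant prefixes one at a time. There are at most $Jw|A|$ of them. Each repeats an earlier prefix of the same function with conditional probability at most $|A|/\Delta^j\le1/\Delta$. The probability of at least $w|A|$ repeats is therefore at most

$$2^{Jw|A|}\Delta^{-w|A|}\le2^{-J^2w|A|/2}\le n^{-3|A|}.$$

The sum over all $A$ is at most $\sum_{u\ge1}n^{-2u}$.

For (P2), the same exposure shows that a triple with $|Y|=y$ is compressed with probability at most $2^y2^{-ry/2}\le2^{-ry/4}$. For fixed families $\mathcal Y_j$, these events are independent, since they involve disjoint sets of hash values.

Fix $T=|Z|$. There are at most $n^T$ choices of $Z$. There are at most $3^{JT}$ choices of the families, because for each $j$ an element starts a block, continues one, or lies in none. There are then at most $2^{JwT}$ sets of triples. A fixed set of triples with $\sum|Y|\ge JwT/48$ is entirely compressed with probability at most $2^{-rJwT/192}=2^{-4J^2wT}$. So the failure probability for this $T$ is at most

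$$n^T\,2^{3JwT}\,2^{-4J^2wT}\le\bigl(n2^{-J^2w}\bigr)^T\le n^{-5T}.$$

Summing over $T$, both properties hold with probability $1-O(n^{-2})$. ∎

Fix such functions. The rest of this section is deterministic.

### 2.2 The main search

Encode the items, in order, by distinct binary strings of length $g\ell$. Testing a string means testing the items whose codes begin with it. A *cell* is a string whose length is one of $0,\ell,\dots,g\ell$.

The procedure $\mathrm{Visit}(\mathcal L)$ takes a nonempty increasing list of cells of equal length. The first call is on the list containing only the empty string.

1. If $\mathcal L$ has at least two cells, split it into a first and a second half, with sizes differing by at most one. Visit them in that order.
2. If $\mathcal L=\{c\}$, test $c$ and return unless the answer is $2^+$. Otherwise *expand* $c$: test its two one-bit extensions, and continue in the same way below every string answered $2^+$, until $\ell$ bits have been added. Visit the list of strings of length $|c|+\ell$ answered $2^+$, if this list is nonempty.

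We refer to calls as *nodes* of the recursion tree. The *region* of a node is the set of items in its cells. Other tests will be interleaved with the search. They can only remove live items, so they do not affect the facts in this subsection.

By induction, a node's region contains no live item when the node returns. In particular, the search discovers all of $D$. Every node has at most two children. Every list has at most $d$ cells, so a root-to-leaf path has at most $1+g(g+1)\le H$ nodes.

Immediately before expansions number $g,2g,3g,\dots$, a *tick* occurs. Number the ticks $1,\dots,T$. Let $\tau(v)$ be the number of ticks in the subtree of a node $v$. These ticks are consecutive, and we call them the ticks of $v$.

**Cost of the main search.** For an expanded cell $c$, let $e(c)$ be the number of its $\ell$-bit extensions that meet $D$. The expansion uses at most $2\ell e(c)$ tests, and the resulting cells receive at most $e(c)$ initial tests. Counting leaves in the trie of $D$ gives $\sum_c(e(c)-1)\le d$. There are fewer than $g(T+1)$ expansions. Hence the number of tests in the main search is

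$$O\bigl(\ell(gT+g+d)\bigr)=O\!\left(T\log n+\frac{d\log n}{\log d}\right). \tag{2}$$

**Items associated with ticks.** Let $z_t$ be the least live item at the start of tick $t$. The search runs from left to right, so a cell whose initial test returns $2^+$ contains the least live item at that moment. Thus $z_t$ lies in the cell about to be expanded. Moreover,

$$z_1<z_2<\dots<z_T. \tag{3}$$

Indeed, the sequence is nondecreasing, and $z_t=z_{t+1}$ would put one item in $g+1$ expanded cells. But an item lies in only $g$ cells of length less than $g\ell$, cells of length $g\ell$ are never expanded, and no cell is expanded twice. In particular, $T\le d$.

### 2.3 Probes and avalanches

A *probe* $(v,j,i)$ maintains a first-in first-out queue of binary words. The *bucket* of a word $u$ is

$$B(u)=\{x\text{ in the region of }v:\ h_{j,i}(x)\text{ begins with }u\}.$$

Initially the queue contains the empty word, which is regarded as just tested.

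A *step* of the probe *splits* the front word $u$: it removes $u$, tests $B(u0)$ and $B(u1)$, and appends those of $u0,u1$ that were answered $2^+$. The step does nothing if the queue is empty or $|u|=g+r$.

After every test of the main search, and after every probe step, the algorithm performs the following.

> **Clean-up.** While some active probe has a queued word whose bucket contains an item discovered since that word was last tested, test that bucket again. Delete the word unless the answer is $2^+$.

The items discovered by one main test or probe step, together with its clean-up, form an *avalanche*. Avalanches are disjoint subsets of $D$. A moment between the end of a clean-up and the next main test or probe step is *stable*.

A probe will be started only when its region has at least two live items. The rules therefore maintain the following invariant.

> **(I)** At every stable moment, the queued words of an active probe are prefix-free. Their lengths are nondecreasing along the queue and differ by at most one. Their buckets cover the live items of the region, and each of these buckets contains at least two live items.

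### 2.4 The probe schedule

We need probes on nodes of many different sizes $\tau(v)$, but these sizes are not known in advance. We therefore start probes periodically and give them deadlines.

At a tick, the *pending nodes* are the current node and those second children of its ancestors that are still waiting to be called. There are at most $H$ pending nodes. Their subtrees are disjoint, and together they contain the current tick and all later ticks.

For $j\in[J]$, let $\mathcal S_j$ be the set of powers of two in $[\Delta^{j+1}/(32H),\,\Delta^{j+1}]$. Its size is

$$k=\log H+6=O(\log\log d).$$

At tick $a$, for every $j$ and every $S\in\mathcal S_j$ dividing $a$, begin a *watch* $(j,S,a)$. The watch is cancelled at tick $a+4S$, if that tick occurs.

While it lasts, the watch treats each node $v$ that was pending at tick $a$ as follows. At the first tick of $v$, it starts the $w$ probes $(v,j,i)$, $i\in[w]$. It discards them when $v$ returns or the watch is cancelled. Different watches keep separate probes.

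At each tick, all cancellations and starts are done first. Then **every active probe makes $r$ steps**. When a probe starts, the current cell lies in its region and has just been answered $2^+$, as required for (I). This completes the description of the algorithm.

**Cost of the probes.** For each pair $(j,S)$, at most four watches exist at once. Each has probes on at most one node at a time. So at most $P=4kJw$ probes are active at once, and their steps use at most $2rPT$ tests.

Charge each clean-up test to its probe and to a discovered item that caused it. By prefix-freeness, each such pair is charged at most once. The probe must have been active when the item was discovered, so the clean-ups use at most $Pd$ tests. The total cost outside the main search is therefore at most

$$P(2rT+d). \tag{4}$$

### 2.5 Bounding the number of ticks

**Lemma 5.** Suppose $T>\sqrt d$. For each $j\in[J]$ there is a set $\mathcal W_j$ of nodes with disjoint subtrees such that:

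1. $16\Delta^j\le\tau(v)\le\Delta^{j+1}$ for each $v\in\mathcal W_j$;
2. $\sum_{v\in\mathcal W_j}\tau(v)\ge T/8$;
3. for each $v\in\mathcal W_j$, some watch keeps probes $(v,j,i)$, $i\in[w]$, active from the first tick of $v$ until $v$ returns.

*Proof.* Put $X=\Delta^{j+1}$, and call a node $v$ *large* if $\tau(v)>X$. By (1), the root is large. Each depth contains at most $T/X$ large nodes, so there are at most $HT/X$ in total.

Consider the non-large children of large nodes. There are at most $2HT/X$ of them, and their subtrees are disjoint. At most one tick occurs at any single node, so these subtrees contain all but at most $HT/X\le T/4$ ticks. Those with fewer than $X/(8H)$ ticks contain at most $T/4$ ticks altogether. The remaining ones contain at least $T/2$ ticks.

Let $u$ be one of the remaining nodes, and put $x=\tau(u)\in[X/(8H),X]$. Choose the power of two $S\in(x/4,x/2]$. It belongs to $\mathcal S_j$. One of the first $S$ ticks of $u$ is a multiple $a$ of $S$. Since $4S>x$, the watch $(j,S,a)$ lasts until $u$ returns.

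At most $H$ nodes in the subtree of $u$ are pending at tick $a$. Together they contain at least $x-S\ge x/2$ ticks. Put in $\mathcal W_j$ those with at least $x/(4H)$ ticks. They contain at least $x/4$ ticks in total. Each has at most $X$ ticks and at least $X/(32H^2)\ge16\Delta^j$ ticks. Doing this for every $u$ proves the lemma. ∎

**Lemma 6.** $T\le384\,d/J$.

*Proof.* We may assume $T>\sqrt d$. Take the sets $\mathcal W_j$ from Lemma 5, and for each $v\in\mathcal W_j$ fix a watch as in part 3.

For $v\in\mathcal W_j$, put $y(v)=\lfloor\tau(v)/2\rfloor$. Then $y(v)\ge8\Delta^j$ and $y(v)\ge\tau(v)/3$. Let $Y(v)$ consist of the items $z_t$ for the last $y(v)$ ticks $t$ of $v$. These items lie in the region of $v$ and are live throughout its first $y(v)$ ticks.

By (3), for fixed $j$ the sets $Y(v)$ are disjoint blocks of consecutive elements of $Z=\{z_1,\dots,z_T\}$. The sum of $y(v)$ over all triples $(j,i,Y(v))$ with $v\in\mathcal W_j$ is at least $JwT/24$. By (P2),

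$$\sum_{(j,i,Y(v))\text{ not compressed}}y(v)\ \ge\ \frac{JwT}{48}. \tag{5}$$

*Step 1: an uncompressed triple gives a long queue.* Fix such a triple and write $y=y(v)$. We claim that the probe $(v,j,i)$ has more than $y/2$ queued words at some stable moment.

Suppose not. When the first word of a given length is split, every word of that length that will ever be split is already queued. So at most $y/2$ words of each length are split. Put $q=\lceil\log y\rceil+r$, which is at most $g+r$. There are fewer than $2y$ words of length less than $\lceil\log y\rceil$. Hence fewer than $2y+ry/2\le ry$ words of length less than $q$ are ever split.

The probe makes $ry$ steps during the first $y$ ticks of $v$. After these steps, every queued word must therefore have length at least $q$. All of $Y(v)$ is still live, so by (I) it is covered by at most $y/2$ buckets of such words. Its hash values then have at most $y/2$ distinct prefixes of length $q$. This makes the triple compressed, a contradiction.

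*Step 2: each of these buckets contains two items of one avalanche.* Consider a stable moment with more than $y/2\ge4\Delta^j$ queued words. They are prefix-free and their lengths differ by at most one, so all have length at least $\log\Delta^j=jJ^2$. Choose $\lceil y/2\rceil$ of them.

Let $u$ be a chosen word. Any later queued word whose bucket meets $B(u)$ equals or extends $u$. By (I), the number of live items in $B(u)$ is therefore never exactly one at a later stable moment. This number is now at least two, and it is zero when $v$ returns. So some avalanche, occurring while $v$ runs, contains at least two items of $B(u)$. Give that avalanche one *token* of type $(j,i)$.

Do this for all uncompressed triples. By (5), at least $JwT/96$ tokens are given out.

*Step 3: an avalanche $A$ receives at most $4w|A|$ tokens.* Fix $(j,i)$. The nodes of $\mathcal W_j$ run at disjoint times, so all tokens of type $(j,i)$ given to $A$ come from one node. They correspond to disjoint pairs in $A$, and the two items of each pair agree in the first $jJ^2$ bits of $h_{j,i}$. Their number is thus at most

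$$\min\bigl\{\Delta^{j+1},\ |A|/2,\ \operatorname{rep}_{j,i}(A,jJ^2)\bigr\}.$$

Now sum over $i$ and $j$.

- The indices $j$ with $\Delta^{j+1}\le|A|$ contribute at most $2w|A|$, by a geometric series.
- The indices $j$ with $\Delta^{j-1}\ge|A|$ contribute at most $w|A|$, by (P1).
- At most two indices remain, and they contribute at most $w|A|$ together.

Since avalanches are disjoint subsets of $D$, we conclude that $JwT/96\le4wd$. ∎

**Proof of Theorem 1.** Substitute Lemma 6 into (2) and (4). Since $r=O(J)$ and $w=O(\log n/J^2)$, the total number of tests is

$$O\!\left(\frac{d\log n}{J}+kJwd\right)=O\!\left(\frac{k\,d\log n}{J}\right).$$

Finally, $k=O(\log\log d)$ and $J=\Theta((\log d)^{1/3})$. ∎

### 2.6 Unknown $d$, and the upper bound in Corollary 3

If the algorithm finishes, it has discovered all defectives, even when the promise $|D|\le d$ is false. We can therefore double a guess for $d$, aborting each run that exceeds its test bound. The costs form a geometric series, so the bound of Theorem 1 also holds when $d$ is not known in advance.

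If $n\ge d^2$, then $m=d$ and $\log n\le2\log(n/d)$. In this case the upper bound in Corollary 3 follows directly from Theorem 1.

Otherwise $m=n/d<d$. Put $M=\lceil m\rceil$ and partition $[n]$ into at most $2d/m$ blocks of size at most $M^2$. Pad each block to size $M^2$ with non-defective dummy items. On each block use the guesses $M,2M,4M,\dots$, capped at $M^2$. A block with $d'$ defectives costs

$$O\!\left((M+d')\,\frac{\log m\,\log\log m}{(\log m)^{1/3}}\right)$$

tests. The sum of $M+d'$ over the blocks is $O(d)$, and $\log m=\log(n/d)$. This proves the upper bound in Corollary 3. ∎

## 3. The lower bound

The adversary keeps a random set $X$ that it has only partly examined, and usually answers $2^+$ when a test meets $X$. It must eventually place two defectives in each such test.

The adversary examines an item whenever its conditional probability of belonging to $X$ becomes large. This is related to density and spreadness arguments such as those in [1, 6]. Along with the members of $X$ found in this way, it declares defective some *decoys*, obtained from independent samples of the same conditional distribution. By symmetry, few tests meet a member of $X$ before they meet a decoy. Those few are repaired with extra defectives.

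### 3.1 Parameters

The notation of this section is independent of Section 2. Set

$$L=\log(n/d),\qquad K=\lceil\sqrt{\log m}\,\rceil,\qquad \theta=2^{-L/2},\qquad \mu=\frac d{100K},\qquad \lambda=\frac\mu n,$$

$$b=\max\left\{1,\left\lfloor\frac{L}{4\log d}\right\rfloor\right\},\qquad c=10^{-5},\qquad t=\left\lfloor\frac{c\,dL}{K}\right\rfloor.$$

Since $L\ge\log m$ and $d\ge m$, for large $m$ we have

$$K\ge2,\qquad \lambda\le\theta\le10^{-4}/K,\qquad \mu\ge100,\qquad t\ge b.$$

We also have

$$b\ge\frac{L}{8\log m}\ge\frac L{8K^2}. \tag{6}$$

If $m=n/d$, this follows from $b\ge1$. If $m=d$, it follows from $\max\{1,\lfloor x\rfloor\}\ge x/2$.

Let $N=\sum_{i=1}^b\binom ti$. Then

$$\theta N\le t. \tag{7}$$

This is clear if $b=1$. Otherwise $L/(8\log d)\le b\le L/(4\log d)$, and

$$N\le(et/b)^b\le(8ec\,d\log d)^b\le d^{2b}\le1/\theta.$$

Fix a deterministic algorithm that uses at most $t$ tests. By padding with empty tests, we may assume it makes exactly $t$ tests $Q_1,\dots,Q_t$ on every sequence of answers. We will find two different $d$-sets that give it the same answers.

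### 3.2 The adversary

Let $X\subseteq[n]$ contain each item independently with probability $\lambda$. The adversary learns about $X$ by asking yes/no questions. Let $p(a)$ be the conditional probability that $a\in X$, given the answers to these questions so far.

The adversary maintains a decreasing set $U$, initially $[n]$, and an increasing set $F$, initially empty. The items of $F$ will be defective. Round $s$ handles the test $Q_s$, and $U_s$ denotes $U$ at the start of that round.

An item $a\in U$ is *heavy* if $p(a)>\theta$. It is *lonely* if

$$U\cap Q_{s_1}\cap\dots\cap Q_{s_i}=\{a\}$$

for some $i$ tests submitted so far, with $1\le i\le b$. The current test counts as submitted.

The *inspection* in round $s$ has two steps.

1. Ask whether $X\cap Q_s\cap U\ne\varnothing$. If not, remove all items of $Q_s$ from $U$.
2. While $U$ contains a heavy or lonely item, take the least such item $a$, ask whether $a\in X$, and remove $a$ from $U$.

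Let $R_s(X)\subseteq U_s$ be the set of items found to be in $X$ in step 2. By construction, every item of $U_s$ has $p(a)\le\theta$ at the start of round $s$, and none is lonely with respect to $Q_1,\dots,Q_{s-1}$.

Given the history before round $s$, the inspection is a deterministic decision tree. We can therefore run it on any set $Y$ consistent with the earlier questions, obtaining a set $R_s(Y)\subseteq U_s$. Such a simulation does not change the actual $U$ or $p$.

Round $s$ consists of three parts.

**(a) Sample and inspect.** Using fresh randomness, draw $Y_1,\dots,Y_{K-1}$ independently from the current conditional distribution of $X$. Inspect $X$, and simulate the inspection on each $Y_i$. Add $R_s(X)$ and all the *decoy sets* $R_s(Y_i)$ to $F$.

**(b) Repair.** Some earlier tests have been declared *obligations* in part (c). An earlier obligation $Q$ is *deficient* if it meets $R_s(X)$ and $|Q\cap F|=1$.

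For each $a\in R_s(X)$, divide the deficient obligations containing $a$ into as few groups of size at most $b$ as possible. For each group, add to $F$ the least item of $U_s\setminus\{a\}$ that belongs to all its tests. Such an item exists because $a$ was not lonely with respect to the earlier tests.

**(c) Answer.** If step 1 of the inspection returned yes and $Q_s\cap R_s(X)=\varnothing$, declare $Q_s$ an obligation and answer $2^+$.

In all other cases proceed as follows. If $Q_s$ meets $R_s(X)$ and $|Q_s\cap U_s|\ge2$, add at most one item of $Q_s\cap U_s$ to $F$ so that $|Q_s\cap F|\ge2$. Then answer $Q_s$ as if the defective set were $F$.

After round $t$, perform a final round $t+1$ with no test. In it, define $R_{t+1}(Y)=Y\cap U_{t+1}$ for every set $Y$, and carry out only (a) and (b).

An item of $X$ can leave $U$ only by being found in step 2. Hence the sets $R_1(X),\dots,R_{t+1}(X)$ partition $X$.

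All the sampling can be done with a random seed independent of $X$, so it reveals no further information about $X$. Conditional on the history before round $s$, the sets $X,Y_1,\dots,Y_{K-1}$ of that round are independent and identically distributed.

**Lemma 7.** For the final $F$, every set $D$ with $F\subseteq D\subseteq F\cup U_{t+1}$ is consistent with all the answers given to the algorithm.

*Proof.* Suppose $Q_s$ is not an obligation. At the end of round $s$, either $|Q_s\cap F|\ge2$ or $Q_s\cap U_{s+1}=\varnothing$. Every item of $D$ that is not yet in $F$ lies in $U_{s+1}$. So the answer is correct for $D$.

Suppose $Q_s$ is an obligation. Then it contains an item of $X\cap U_{s+1}$, so it meets $R_{s'}(X)$ for some $s'>s$. After the repair in round $s'$, it contains at least two items of $F$. ∎

It remains to show that, with positive probability, $|F|<d<|U_{t+1}|$.

### 3.3 Two estimates

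**Lemma 8.** Let $G=\sum_{s\le t}|R_s(X)|$. Then $\mathbb E G\le6t/L$.

*Proof.* Fix the seed. The questions about $X$ in rounds $1,\dots,t$ then form a deterministic decision tree. Each leaf certifies that $G$ particular items belong to $X$, so it has probability at most $\lambda^G$. The entropy of the leaf is therefore at least $\mathbb EG\cdot\log(1/\lambda)$.

We bound this entropy from above by the chain rule. The questions in step 1 contribute at most $t$. A question in step 2 whose conditional probability of yes is $p$ contributes the binary entropy $h(p)$. If the item is heavy, then

$$h(p)\le p\log(e/p)\le p\log(e/\theta).$$

Otherwise the item is lonely, and the cross-entropy inequality gives

$$h(p)\le p\log\frac1\theta+\log\frac1{1-\theta}\le p\log\frac e\theta+2\theta.$$

A collection of at most $b$ tests accounts for at most one lonely item, since its intersection with $U$ is empty afterwards. So there are at most $N$ questions about lonely items.

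The expected sum of $p$ over all questions in step 2 equals $\mathbb EG$. Combining the two entropy bounds and using (7), we obtain

$$\mathbb EG\cdot\log\frac{\theta}{e\lambda}\le t+2\theta N\le3t.$$

Finally, $\theta/(e\lambda)=100K\,2^{L/2}/e\ge2^{L/2}$. ∎

**Lemma 9.** For each $s_0\le t$, the probability that $Q_{s_0}$ ever becomes deficient is at most $2/K$.

*Proof.* Condition on a history through round $s_0$ in which $Q=Q_{s_0}$ is an obligation. Let $\sigma$ be the first round $s>s_0$ in which $Q$ meets $R_s(X)$ or a decoy set. Such a round exists, as shown in the proof of Lemma 7.

If some decoy set meets $Q$ in round $\sigma$, let $x$ be the least item of $Q$ in the decoy sets of that round. If $x\notin X$, then $Q$ never becomes deficient: whenever it later meets some $R_s(X)$, including in round $\sigma$, it contains both $x$ and an item of $X$, and both are in $F$. So deficiency implies one of two events:

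- (i) in round $\sigma$, only $R_\sigma(X)$ meets $Q$;
- (ii) $x$ exists and belongs to $X$.

Condition further on a history before round $s$ in which $\sigma\ge s$, and let $\pi$ be the conditional probability that $\sigma=s$.

The $K$ sets of round $s$ are independent and identically distributed. By symmetry, the probability that $\sigma=s$ and (i) holds is at most $\pi/K$.

The decoy sets meet $Q$ with probability at most $\pi$. They are conditionally independent of $X$, and each item of $U_s$ belongs to $X$ with conditional probability at most $\theta$. So the probability that $\sigma=s$ and (ii) holds is at most $\theta\pi$.

Averaging over histories and summing over $s$ gives the bound $1/K+\theta\le2/K$. ∎

### 3.4 Proof of Theorem 2

**The set $F$ is small.** The sets $R_s(X)$ have expected total size $\mathbb E|X|=\mu$. Each decoy set has the same expected size as the corresponding $R_s(X)$. Thus part (a) adds at most $K\mu$ items in expectation, over all rounds.

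If $f$ deficient obligations contain an item $a\in R_s(X)$, their repair adds at most $1+f/b$ items. A test is deficient in at most one round, and it then contains exactly one item of $R_s(X)$. By Lemma 9, part (b) adds at most $\mu+2t/(Kb)$ items in expectation.

Part (c) adds at most $|X|$ items in total. Using (6),

$$\mathbb E|F|\le(K+2)\mu+\frac{2t}{Kb}\le\frac d{50}+16cd\le\frac d{40}.$$

Hence $\Pr[|F|\ge d]\le0.025$.

**The set $U_{t+1}$ is large.** We have $|X|=G+|X\cap U_{t+1}|$. So if $|U_{t+1}|\le d$, one of the following events occurs.

- $|X|<\mu/2$. By Chebyshev's inequality, this has probability at most $4/\mu\le0.04$.
- $G\ge\mu/4$. By Lemma 8 and Markov's inequality, this has probability at most $24t/(L\mu)\le2400c=0.024$.
- $|U_{t+1}|\le d$ and $|X\cap U_{t+1}|\ge\mu/4$. No item of $U_{t+1}$ is heavy. Conditioning on the history through round $t$ and applying Markov's inequality bounds this probability by $4\theta d/\mu=400K\theta\le0.04$.

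These four failure probabilities sum to less than one. So some outcome has $|F|<d<|U_{t+1}|$. For that outcome, at least two different $d$-sets $D$ satisfy $F\subseteq D\subseteq F\cup U_{t+1}$. By Lemma 7, the algorithm cannot distinguish them.

Every correct algorithm therefore needs more than $t$ tests, and $t=\Omega(dL/\sqrt{\log m})$. This proves Theorem 2 and completes the proof of Corollary 3. ∎

## 4. The remaining gap

For $n\ge d^2$, the factor that can be saved over $d\log n$ lies between $(\log d)^{1/3-o(1)}$ and $O((\log d)^{1/2})$. We have not determined the exact exponent. It also remains open to construct the hash functions of Lemma 4 explicitly.
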